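\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{On words that detect solvability in a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'{e}rt proved that in a finite group the $n$-tuples generating solvable
subgroups form the solution set of a single word. We give a short proof,
which consists of two extremal choices and one commutator. It uses neither
simple groups nor subdirect products.

The same commutator also yields Ab\'{e}rt's density theorem for the
probability of satisfying a word in a just non-solvable group.
\end{abstract}

\section{Introduction}

Let $G$ be a group and let $w$ be an element of the free group $F_{n}$ of
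rank $n$. For a tuple $t\in G^{n}$ write $w(t)$ for the value of $w$ at $t$,
and $\langle t\rangle$ for the subgroup generated by the entries of $t$. The
tuple \emph{satisfies} $w$ when $w(t)=1$. The purpose of this note is to give
a simpler proof of the main theorem of \cite{abert}.

\begin{theorem}[Ab\'{e}rt]
\label{main}For every finite group $G$ and every $n$ there is a word
$w\in F_{n}$ such that, for all $t\in G^{n}$,
\begin{equation*}
w(t)=1\quad \Longleftrightarrow \quad \langle t\rangle \text{ is solvable.}
\end{equation*}
\end{theorem}

If $G$ is not solvable, no generating tuple of $G$ satisfies this word. Hence
one has the following consequence, also from \cite{abert}.

\begin{corollary}
Given a finite non-solvable group $G$ and any $n$, some one-relator group on
$n$ generators has no homomorphism onto $G$.
\end{corollary}

The proof in \cite{abert} replaces each non-solvable $\langle t\rangle$ by a
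\emph{just non-solvable} quotient, that is, a non-solvable quotient all of
whose proper quotients are solvable. It determines the minimal normal
subgroups of these quotients, passes to a subdirect product of nonabelian
simple groups, and uses the structure of such products to find an element
with no trivial coordinate. One could instead quote that a perfect group is
not a finite union of proper normal subgroups (Brodie, Chamberlain and Kappe
\cite{bck}), or that a finite perfect group is the normal closure of one
element (see Kutzko \cite{kutzko}), and apply this to the last term of the
derived series of $F_{n}$ modulo the laws of $G$. This only moves the work
into the quoted result.

The proof below uses none of these facts and works directly with solution
sets. Among the words satisfied by all tuples that generate solvable
subgroups, we take one, $w$, with the fewest solutions. If it has an unwanted
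solution, we multiply it by a word $u$ which removes that solution and,
subject to a natural condition, has the most solutions. A single commutator
shows that $wu$ acquires no new solutions. The only group theory needed is
that subgroups and extensions of solvable groups are solvable.

Two ingredients are borrowed. Taking a commutator with a conjugate in order
to unite two solution sets is a classical device; see Maurer and Rhodes
\cite{mr} and Baumslag, Myasnikov and Remeslennikov \cite{bmr}. Improving an
element by a correction that preserves what has already been achieved is
familiar from prime avoidance and from arguments on normal generation. We
have not found the present argument in the literature.

For finite $G$, let $P(G,w)$ be the proportion of tuples in $G^{n}$ that
satisfy $w\in F_{n}$. Answering a question of Amit, Ab\'{e}rt showed that
$P(G,w)$ can be arbitrarily small when $G$ is not solvable. Nikolov and Segal
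\cite{ns} proved that it is bounded away from zero when $G$ is solvable. Our
method also gives the second theorem of \cite{abert}.

\begin{theorem}[Ab\'{e}rt]
\label{dense}If $G$ is finite and just non-solvable, then the numbers
$P(G,w)$, with $w$ ranging over words in any number of letters, form a dense
subset of $[0,1]$.
\end{theorem}

\section{Proofs}

Throughout, $G$ is a finite group. We write $a^{h}=h^{-1}ah$ and
$[a,b]=a^{-1}b^{-1}ab$. For $t\in G^{n}$, evaluation $u\mapsto u(t)$ is a
homomorphism from $F_{n}$ onto $\langle t\rangle$. Let
\begin{equation*}
Z(u)=\{t\in G^{n}\mid u(t)=1\}
\end{equation*}
be the solution set of $u\in F_{n}$. A commutator is trivial when either of
its entries is, so
\begin{equation}
Z([u,y^{x}])\supseteq Z(u)\cup Z(y)\qquad (u,y,x\in F_{n}).  \label{union}
\end{equation}

The first lemma is standard. It is the only one used for Theorem \ref{main}.

\begin{lemma}
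\label{radical}Let $H$ be a finite group and let $R$ be a solvable normal
subgroup of $H$ of largest order. For every $a\in H\setminus R$ there is
$h\in H$ with $[a,a^{h}]\notin R$.
\end{lemma}

\begin{proof}
Otherwise the conjugates of $a$ commute with one another modulo $R$. Together
with $R$ they then generate a solvable normal subgroup larger than $R$.
\end{proof}

\bigskip

The second lemma serves only for Theorem \ref{dense}. For simple $G$ and
$n=2$ it is contained in the work of Lubotzky \cite{lub}; see Levy
\cite{levy} for related results on almost simple groups.

\begin{lemma}
\label{orbit}Let $G$ be just non-solvable and let $t\in G^{n}$ generate $G$.
Then there is $u\in F_{n}$ such that $G^{n}\setminus Z(u)$ is the
$\mathrm{Aut}(G)$-orbit of $t$.
\end{lemma}

\begin{proof}
For any nontrivial $a,b\in G$ there is $h\in G$ with $[a,b^{h}]\neq 1$.
Indeed, otherwise their normal closures $A$ and $B$ commute, so $A\cap B$ is
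abelian. As $G/(A\cap B)$ embeds in the solvable group $G/A\times G/B$, this
would make $G$ solvable.

Choose $u$ with $|Z(u)|$ largest subject to $u(t)\neq 1$. Then
$u(t^{\alpha })=u(t)^{\alpha }\neq 1$ for all $\alpha \in \mathrm{Aut}(G)$.
Let $s\in G^{n}$ lie outside the orbit of $t$. Some word $y$ has
$y(s)=1\neq y(t)$, since otherwise $y(s)\mapsto y(t)$ would be a well-defined
homomorphism from $\langle s\rangle \leq G$ onto $G$, hence an automorphism
of $G$ taking $s$ to $t$. By the first paragraph there is a word $x$ such
that $[u,y^{x}]$ is nontrivial at $t$. Now (\ref{union}) and the choice of
$u$ give $Z(y)\subseteq Z(u)$, so $s\in Z(u)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{dense}]
The group $\mathrm{Aut}(G)$ acts freely on the generating $n$-tuples, with
$r$ orbits, say. For $0\leq k\leq r$, choose $k$ of the orbits and let $w$ be
the product of the corresponding words from Lemma \ref{orbit}. Then $w$ is
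nontrivial exactly on these orbits, so
\begin{equation*}
P(G,w)=1-k\,\frac{|\mathrm{Aut}(G)|}{|G|^{n}}.
\end{equation*}
These values descend in equal steps from $1$ to the proportion of
non-generating tuples. As in \cite{abert}, that proportion is at most
$m2^{-n}$, where $m$ is the number of maximal subgroups of $G$, because each
of them has index at least $2$. Both this bound and the step size tend to $0$
as $n\rightarrow \infty$.
\end{proof}

\bigskip

We turn to the main theorem.

\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $W\vartriangleleft F_{n}$ consist of the words satisfied by every tuple
in $G^{n}$ that generates a solvable subgroup. Choose $w\in W$ with $|Z(w)|$
\emph{smallest}. Suppose, for a contradiction, that some $t\in Z(w)$
generates a non-solvable subgroup $H$, and let $R\vartriangleleft H$ be as in
Lemma \ref{radical}.

For $d=|G|$, the term $F_{n}^{(d)}$ of the derived series lies in $W$. Its
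values at $t$ form the group $H^{(d)}$, which is not solvable and so is not
contained in $R$. Thus there are words $u\in W$ with $u(t)\notin R$. Choose
one with $|Z(u)|$ \emph{largest}.

By Lemma \ref{radical} there is a word $x$ with
$[u(t),u(t)^{x(t)}]\notin R$. Put
\begin{equation*}
v=[u,(wu)^{x}]\in W.
\end{equation*}
Since $w(t)=1$, we have $v(t)=[u(t),u(t)^{x(t)}]\notin R$. By (\ref{union}),
$Z(v)$ contains $Z(u)\cup Z(wu)$, so the choice of $u$ forces
$Z(wu)\subseteq Z(u)$. Every tuple satisfying $wu$ therefore satisfies $u$,
and hence $w$. But $t$ satisfies $w$ and not $wu$. So $wu\in W$ has fewer
solutions than $w$, a contradiction.
\end{proof}

\bigskip

\noindent \textbf{Remark.} In reaching the contradiction we used only that
$W$ is a normal subgroup of $F_{n}$ whose values at $t$ form a non-solvable
group. So the proof shows that every normal subgroup $W$ of $F_{n}$ contains
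a word $w$ such that $w(t)\neq 1$ for all $t\in G^{n}$ for which
$\{u(t)\mid u\in W\}$ is not solvable.

\end{document}
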